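\documentclass[11pt]{article}
\usepackage{fullpage,parskip,amsmath,amssymb,amsthm,natbib,algorithm}
\usepackage[noend]{algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\texttt{RR}}
\newcommand{\Sample}{\texttt{Sample}}
\newcommand{\Correct}{\texttt{Correct}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\sign}{sign}

\title{Locally Private Gaussian Inference: The $Z$-test Is Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
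We determine what $\eps$-locally private protocols can learn about a Gaussian mean $\mu\in\R^d$ that lies near a known point, for all inference problems at once. If $|\mu|$ is at most an inverse polylogarithm of $n$ and $\eps\to0$, then $n$ users are equivalent to $(1+o(1))\,n\eps^2/(2\pi)$ adaptive measurements $\ip a\mu+\N(0,1)$ with $|a|=1$. Each model simulates the other's entire transcript, uniformly in $d$ and in the number of rounds. Consequently every fully interactive protocol can be replaced by one with $(1+o(1))n$ users, each of whom applies randomized response once, to the sign of a one-dimensional projection. On a ball of constant radius the equivalence holds up to polylogarithmic factors, and it extends to an unknown covariance. On a ball of large radius $r$, a loss of $e^{\Omega(r^2)}$ is unavoidable. The main tool is a dimension-free method for answering adaptive nonlinear queries about a vector from noisy linear ones.
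\end{abstract}

\section{Introduction}

In the local model of differential privacy (LDP), each user randomizes her datum before anyone else sees it \citep{Warner,KLNRS}. \citet{GRS} asked what this does to the $Z$-test and to confidence intervals for a Gaussian mean. They answered the question in one dimension, up to logarithmic factors, for protocols that query each user once. Many variants have been solved since, each with its own mechanism and its own lower bound.

Without privacy there is no need to decide, problem by problem, what to observe. The sample mean is sufficient, so every question about $\mu$ is a question about one Gaussian vector. Under local privacy the analyst chooses among all adaptive sequences of private channels. One would like to know whether a simple experiment is again sufficient, and which one.

This work identifies that experiment. The data are $X_1,\dots,X_n\sim\N(\mu,I_d)$, and we compare arbitrary protocols with two elementary procedures. In a \emph{sign protocol}, the analyst gives each user an adaptively chosen halfspace, and the user reports by randomized response whether her datum lies in it. Each report is a private $Z$-test on one observation of one projection. A \emph{sensing algorithm} involves no privacy: it adaptively picks unit vectors $a$ and observes $\ip a\mu+\N(0,1)$.

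\paragraph{Our Contribution.} We prove that these three models simulate one another. None of the bounds in the first three items depends on the dimension.
\begin{itemize}
\item \emph{An equivalence with the exact constant} (Theorem~\ref{thm:sharp}). Suppose $|\mu|\le1/\mathrm{polylog}(n)$. Then fully interactive $\eps$-LDP protocols with $n$ users, sign protocols with $n$ users, and sensing algorithms with $n\eps^2/(2\pi)$ measurements are equivalent. The loss is $o(1)$ in total variation and a factor $1+O(\eps)+o(1)$ in sample size.
\item \emph{Constant radius} (Theorem~\ref{thm:ball}). For $|\mu|\le1/4$ and every $\eps\le1$, the equivalence holds up to a factor $\mathrm{polylog}(n/\beta)$, even for events of probability $\beta$. For radius $r$, the factor is multiplied by $e^{4r^2}$. This last statement covers one-shot protocols with $\eps\le1$, and all protocols with $\eps\le e^{-2r^2}/2$.
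\item \emph{Unknown covariance} (Theorem~\ref{thm:cov}). Near $\N(0,I_d)$, signs of quadratic polynomials are universal up to polylogarithmic factors.
\item \emph{Larger parameter sets.} Sign protocols remain universal on $[-R,R]^d$ once $n\eps^2$ exceeds $d^2+d\log R$ by a polylogarithmic factor (Corollary~\ref{cor:range}). With fewer users, the factor $e^{\Omega(r^2)}$ is necessary (Theorem~\ref{thm:lower}).
\end{itemize}

Since whole transcripts are simulated, these results apply to every parameter set inside the ball, every prior, every bounded loss, and every test or confidence set. A lower bound for adaptive sensing is therefore a lower bound for all LDP protocols, and a sensing algorithm is a private protocol. In the setting of Theorem~\ref{thm:sharp} both transfers keep the leading constant. Moreover, querying a user more than once, which can save exponentially many users in other models \citep{JMR}, gives essentially no advantage here.

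Our simulations are information-theoretic. They do not preserve running time or the number of rounds, and we have not optimized the powers of the logarithms.

\subsection{Our Techniques: Overview}

\paragraph{From Protocols to Queries.} We generate the transcript of a protocol from a Brownian motion. The unknown mean then enters only through the drift, which is a power series in $\mu$. Privacy bounds the total squared norm of these series, which we call \emph{energy}. Their linear parts have energy at most about $\eps^2/(2\pi)$ per user.

\paragraph{Removing the Nonlinear Terms.} The nonlinear parts cannot be dropped, since the information they carry grows with $n$. Nor can we afford to estimate them one at a time, since each carries very little signal. We combine three observations.
\begin{enumerate}
\item A polynomial of energy $B$ in $m$ variables can be estimated from about $B+m$ adaptive linear measurements.
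\item A sequence of queries of total energy $B$ can be projected, online, onto a subspace of dimension $O(B)$, with a small \emph{total} error.
\item The log-likelihood ratio of a block of queries is governed by a single random linear combination of them, whose energy is about the sum of their energies.
\end{enumerate}
We apply the second observation at every dyadic time scale. We pass from each scale to the next by rejection sampling, rewinding the simulated protocol upon rejection. The other two observations make each accept/reject decision about as cheap as the block it decides on.

\paragraph{Back to Private Reports.} Randomized-response bits are converted into Brownian paths at asymptotically no loss. These paths have the desired drift up to small nonlinear terms, which the same machinery cancels.

\subsection{Related Work}

One-dimensional Gaussian estimation was studied by \citet{GRS} and \citet{JKMW}. Building on \citet{Steinberger}, \citet{KS} proved that for $d=1$ and $\eps\le1.04$ the sign mechanism maximizes Fisher information, with value $\frac2\pi\tanh^2(\eps/2)$. This is the origin of our constant. Their result is exact at fixed $\eps$ and concerns asymptotic variance. Ours concerns all decision problems, and the dimension may far exceed $n$.

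High-dimensional lower bounds for particular losses and parameter sets are due to \citet{DJW}, \citet{DR}, \citet{BCO} and \citet{ACSTa}. The closest work to ours is \citet{ACSTb}. They find matching rates for sparse estimation under communication constraints, local privacy and adaptive sensing \citep{ACD}, and they derive a sensing algorithm from a distributed protocol. Our theorems show that, near a known center, the agreement between local privacy and sensing holds for every problem.

General reductions for LDP include the polynomial equivalence with statistical queries \citep{KLNRS} and the reduction from full to sequential interaction of \citet{JMNR}, whose overhead depends on the protocol. \citet{CR} give general upper and lower bounds that differ by the logarithm of a class size, which here can be of order $d$. These results do not restrict the form of the queries.

Several of our ingredients have precedents. Rejection sampling of private messages is from \citet{BS}. Rejection sampling of blocks of a protocol is used in interactive compression \citep{BBCR}, and sampling from approximate weights goes back to \citet{SJ}. Our acceptance test is the Poisson device of exact diffusion simulation \citep{BPR}. \citet{BB} study the exchange between weak and strong noisy queries. Lemma~\ref{lem:subspace} is a relative of Frequent Directions \citep{Liberty}. Contracting a tensor against noisy estimates, as in Lemma~\ref{lem:estimate}, also appears in \citet{KVC}.

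\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm of vectors and tensors, and $c,C$ for positive absolute constants that may change from line to line. Throughout, $0<\eps\le1$. Users hold i.i.d.\ data from $P_\theta$, where $|\theta|\le1$. Except in Section~\ref{sec:unknown}, $P_\theta=\N(\mu,I_d)$ with $\mu=r\theta$. Any other known center and covariance reduce to this case by an affine map.

\begin{definition}
A \emph{protocol} has a bounded number of rounds. In each round the analyst uses public coins and past messages to choose a user and a randomizer, given by a density $q(z\mid x)$ on a standard Borel space. The protocol is \emph{$\eps$-LDP} if, along every partial transcript and for every user, the product of the densities of her messages changes by a factor of at most $e^\eps$ when her datum $x$ is changed. It is \emph{one-shot} if no user speaks twice.
\end{definition}

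This is the fully interactive model of \citet{JMNR}, written with densities. It includes protocols that split $\eps$ among several queries.

\begin{definition}
One algorithm \emph{simulates} another \emph{with error $(\gamma,\delta)$} if, for every parameter, their output laws $P,P'$ satisfy $P(E)\le e^\gamma P'(E)+\delta$ and $P'(E)\le e^\gamma P(E)+\delta$ for all events $E$. We say \emph{within $\delta$} for error $(0,\delta)$, which is total variation distance at most $\delta$.
\end{definition}

The output of the simulated algorithm may be its entire transcript. A simulator that \emph{aborts} stops and returns a fixed value.

\paragraph{Power Series.} For $u(\theta)=\sum_{k\ge0}\ip{T_k}{\theta^{\otimes k}}$ with symmetric tensors $T_k$, put
\[
\|u\|=\Big(\sum_k4^k|T_k|^2\Big)^{1/2},\qquad \|u\|_*=\sum_k2^k|T_k|.
\]
The first is a Hilbert norm. We have $\|u\|\le\|u\|_*$, $\|uv\|_*\le\|u\|_*\|v\|_*$, and $|u(\theta)|\le2\|u\|$ on the unit ball. Composition with an orthogonal projection does not increase $\|u\|$.

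\begin{definition}
The family $(P_\theta)$ is \emph{$\Gamma$-analytic} if $dP_\theta/dP_0\in L^2(P_0)$ and there is a linear map $f\mapsto A_f$, from $L^2(P_0)$ to series without constant term, such that
$\E_\theta f=\E_0f+A_f(\theta)$ and $\|A_f\|_*\le\Gamma\sd_0(f)$. Here $\sd_0$ is the standard deviation under $P_0$.
\end{definition}

\begin{lemma}\label{lem:hermite}
The family $\N(r\theta,I_d)$ is $\Gamma$-analytic with $\Gamma=(e^{4r^2}-1)^{1/2}$. The linear term of $A_f$ is $\ip{\E_0[Xf(X)]}\mu$. For $r\le1/4$, the remaining terms have $*$-norm at most $Cr^2\sd_0(f)$.
\end{lemma}
\begin{proof}
Expand $f=\sum_k\ip{f_k}{H_k}/\sqrt{k!}$ in Hermite tensors, so that $\sum_{k\ge1}|f_k|^2=\sd_0(f)^2$. Since $\E_\theta H_k=\mu^{\otimes k}$, we get $T_k=r^kf_k/\sqrt{k!}$. Apply Cauchy--Schwarz to the sums over $k\ge1$ and over $k\ge2$.
\end{proof}

\paragraph{Useful Bounds.} The first is a standard self-normalized tail bound.

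\begin{lemma}\label{lem:tail}
Let $g_t$ be standard normal given the past, and let $\phi_t$ be predictable vectors in a Hilbert space with $\sum_t\|\phi_t\|^2\le b^2$. Then $\PP(\|\sum_tg_t\phi_t\|>x)\le\sqrt2\,e^{-x^2/4b^2}$.
\end{lemma}
\begin{proof}
Let $M_t$ be the partial sum and $s_t=b^2+\sum_{i\le t}\|\phi_i\|^2$. A Gaussian integral and Cauchy--Schwarz show that, given the past,
$\E e^{\|M_t\|^2/2s_t}\le(s_t/s_{t-1})^{1/2}e^{\|M_{t-1}\|^2/2s_{t-1}}$.
So $s_t^{-1/2}e^{\|M_t\|^2/2s_t}$ is a supermartingale starting at $1/b$. Use $s_t\le2b^2$ and Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:lip}
For each series $u$ there is a matrix $S_u\succeq0$ with $\tr S_u\le\|u\|^2$ such that
$(u(\theta)-u(\theta'))^2\le(\theta-\theta')^\top S_u(\theta-\theta')$ on the unit ball.
\end{lemma}
\begin{proof}
View $T_k$ as a $d\times d^{k-1}$ matrix and set $S_u=\sum_{k\ge1}4^kT_kT_k^\top$. On the unit ball,
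$|\ip y{\nabla u}|\le\sum_kk|T_k^\top y|\le(\sum_kk^24^{-k})^{1/2}(y^\top S_uy)^{1/2}$, and $\sum_kk^24^{-k}=20/27$. Integrate along the segment.
\end{proof}

\begin{lemma}\label{lem:subspace}
Let $S_1,S_2,\dots\succeq0$ each have trace at most $\lambda$. There are orthogonal projections $0=\Pi_1\preceq\Pi_2\preceq\cdots$, with $\Pi_t$ determined by $S_1,\dots,S_{t-1}$, such that for all $t$
\[
\operatorname{rank}\Pi_t\le\frac1\lambda\sum_{i<t}\tr S_i,\qquad\sum_{i\le t}(I-\Pi_i)S_i(I-\Pi_i)\preceq2\lambda I.
\]
\end{lemma}
\begin{proof}
Let $D_0=0$. Split $D_{t-1}+(I-\Pi_t)S_t(I-\Pi_t)$ spectrally as $D_t+R_t$, where $R_t$ holds the eigenvalues above $\lambda$. Obtain $\Pi_{t+1}$ by adding the range of $R_t$ to that of $\Pi_t$. By induction, the range of $D_t$ is orthogonal to that of $\Pi_{t+1}$. The sum in the statement equals $D_t+R_1+\dots+R_t$. These matrices have mutually orthogonal ranges and operator norms at most $2\lambda$. Each added dimension accounts for more than $\lambda$ of the trace.
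\end{proof}

\subsection{Existing Locally Private Mechanisms}

Randomized response $\RR$ maps $y\in\{\pm1\}$ to a sign with mean $\kappa y$, where $\kappa=\tanh(\eps/2)$. A \emph{sign protocol} is a one-shot protocol whose reports have the form $\RR(\sign(\ip aX-t))$. It is $\eps$-LDP whatever the data are. A \emph{measurement} is an observation $\ip a\mu+\N(0,1)$ with $|a|=1$.

A \emph{linear oracle} takes a unit vector $a$ and returns $\ip a\theta+\zeta$, where $\zeta$ is fresh noise with mean zero and $\E e^{x\zeta}\le e^{x^2/2}$ for all $x$. An average of $\lceil r^{-2}\rceil$ measurements, divided by $r$, implements one call. Random thresholds give a private implementation.

\begin{lemma}\label{lem:dither}
Let a statistic $s$ satisfy $\E_\theta s(X)=r\theta$. Let $H\ge r$ satisfy $\E_\theta(|\ip a{s(X)}|-H)_+\le\delta H$ for all $\theta$ and unit $a$. Then $m=\lceil(H/\kappa r)^2\rceil$ reports of the form $\RR(\sign(\ip a{s(X)}-t))$ simulate one oracle call within $m\delta$.
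\end{lemma}
\begin{proof}
For $t$ uniform on $[-H,H]$, the mean of a report is within $\delta$ of $\kappa r\ip a\theta/H$. Couple the reports with signs that have exactly this mean. Their average times $H/\kappa r$ is a valid answer by Hoeffding's lemma.
\end{proof}

We will use this with a parameter $L\ge\max(1,r^2)$ and with $e^{O(L)}$ users in total. For $s(X)=X$ take $H=C\sqrt L$. Then a call costs $O(L/r^2\eps^2)$ users, and the total error over all calls is at most $e^{-5L}$.

\begin{fact}[{\citealp{GRS}, quantile estimation}]\label{fact:median}
Let $\lambda,\beta\in(0,1/2)$. Let $F$ be a continuous distribution function with a median in a known interval of length $Q\ge1$, and put $T=\lceil\log_2(Q/\lambda)\rceil$. A sign protocol with $O(T\lambda^{-2}\eps^{-2}\log(4T/\beta))$ users returns $t$ such that, with probability $1-\beta$, either $|F(t)-1/2|\le\lambda$ or $t$ is within $\lambda$ of that median.
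\end{fact}

\section{Answering Nonlinear Queries with Linear Ones}\label{sec:main}

An \emph{analytic algorithm} takes a bounded number of adaptively chosen steps of two kinds. A \emph{query} is a series $u$. It is answered by $u(\theta)+\N(0,1)$ and has \emph{energy} $\|u\|^2$. A \emph{direct step} is any fresh experiment, whose law may depend on $\theta$, with a cost that is fixed before it is performed. Internal coins are direct steps of cost zero.

\begin{theorem}\label{thm:main}
Let $\A$ be an analytic algorithm whose total energy is at most $B$ and whose total direct cost is at most $D$ on every run. Let $L\ge C\log(2+B)$ be an integer. On $|\theta|\le1$, $\A$ is simulated with error $(1/L,e^{-L})$ by an algorithm that takes a bounded number of steps, makes no queries, and calls a linear oracle at most $CBL^7$ times. Its direct steps cost at most $D+D'$, where $\E D'\le CD\log(2+BL)/L$.
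\end{theorem}

\subsection{Estimating One Polynomial}

\begin{lemma}\label{lem:estimate}
Let $v$ be a polynomial of degree at most $L$ that depends only on the projection of $\theta$ onto an $m$-dimensional subspace $V$, and let $\rho>0$. Using a linear oracle one can compute $\hat v$ such that $\hat v-v(\theta)$ has mean zero and is sub-Gaussian with variance proxy $L\rho^2$. For every $x\ge1$, with probability at least $1-2mLe^{-x/2}$ the number of calls is at most $3\|v\|^2/\rho^2+3Lmx$.
\end{lemma}
\begin{proof}
Replace $\theta$ by its projection onto $V$. Let $\Phi_k=\bigoplus_{i\le k}(\theta/2)^{\otimes i}$. Then $|\Phi_k|^2\le4/3$, and $v(\theta)=\ip h{\Phi_L}$ for a known $h$ with $|h|=\|v\|$.

We estimate $\ip h{\Phi_k}$ by recursion on $k$. For $k=0$ the value is known. Otherwise write
\[
\ip h{\Phi_k}=h_0+\tfrac12\theta^\top F\Phi_{k-1},\qquad F=\sum_{i\le m}s_ie_if_i^\top,
\]
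where the second formula is a singular value decomposition and $\sum_is_i^2\le|h|^2$. For each $s_i>0$, estimate $\theta_i=\ip{e_i}\theta$ by an average $\hat\theta_i$ of $\lceil s_i^2/\rho^2\rceil$ calls. Put $h'=\frac12\sum_is_i\hat\theta_if_i$, and return $h_0$ plus the recursive estimate of $\ip{h'}{\Phi_{k-1}}$.

The variables $\zeta_i=s_i(\hat\theta_i-\theta_i)$ are conditionally independent, centered and $\rho^2$-sub-Gaussian. This stage contributes the error $\frac12\sum_i\zeta_i\ip{f_i}{\Phi_{k-1}}$, which is conditionally centered and $\rho^2/3$-sub-Gaussian. Adding the $L$ stages proves the first claim.

With the stated probability, $|\zeta_i|\le\rho\sqrt x$ in all stages. Then $|h'|\le\frac12|h|+\frac12\rho\sqrt{mx}$, so after $j$ stages the current vector has norm at most $2^{-j}\|v\|+\rho\sqrt{mx}$. A stage uses at most $m+|h|^2/\rho^2$ calls. Summing over stages proves the second claim.
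\end{proof}

\subsection{A Hierarchy of Approximations}

Put $\eta=\eta_0L^{-4}$, where $\eta_0$ is a small absolute constant. A query $u$ can be answered from $k$ queries $u/\sqrt k$, so we may assume that every query $u_t$ has energy at most $\eta$. Let $\bar u_t$ be its truncation to degree $L$. Let $J\ge0$ be least with $2^J\eta>B$. The assumption on $L$ gives $J\le L$ and $B4^{-L}\le\eta$.

\paragraph{Blocks.} A \emph{level-$j$ block} of a run ends when the energy used so far reaches or passes a new multiple of $2^j\eta$, or when $\A$ halts. Such a block has energy at most $2^{j+1}\eta$. A level-$(j+1)$ block consists of at most two level-$j$ blocks, and the whole run is one level-$J$ block.

\paragraph{Projections.} For $j\ge1$, apply Lemma~\ref{lem:subspace} with $\lambda=\eta$ to the matrices $S_{\bar u_t}$, restarting in each level-$j$ block. Call the resulting projections $\Pi_t^j$, and set $\Pi_t^0=0$. Their ranks are at most $2^{j+1}$. By Lemma~\ref{lem:lip}, on every level-$j$ block $I$ of every run,
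\begin{equation}\label{eq:debt}
\sum_{t\in I}\big(\bar u_t(\theta)-\bar u_t(\Pi_t^j\theta)\big)^2\le2\eta .
\end{equation}
For $j=0$ this holds because $\sum_{t\in I}\tr S_{\bar u_t}\le2\eta$. Define
\[
\phi_t^j=\sqrt L\,\big(\bar u_t\circ\Pi_t^{j+1}-\bar u_t\circ\Pi_t^j\big)\quad(0\le j<J),\qquad s^2=8L\eta=8\eta_0L^{-3}.
\]
The polynomial $\phi_t^j$ is known before query $t$ is answered. On a level-$j$ block $I$, \eqref{eq:debt} at levels $j$ and $j+1$ and the energy bound give
\begin{equation}\label{eq:block}
\sum_{t\in I}\phi_t^j(\theta)^2\le s^2,\qquad\sum_{t\in I}\|\phi_t^j\|^2\le2^js^2.
\end{equation}
The projections increase within blocks. Hence all the $\phi_t^j$ with $t\in I$ depend on a common subspace of dimension at most $6\cdot2^j$.

\paragraph{Laws.} Answer query $t$ by $u_t(0)+L^{-1/2}\sum_{i=0}^{L-1}Z_t^i$, where the $Z_t^i$ are conditionally independent normals of variance one. We record these variables in the history. Under the law $\PP^j$, the variable $Z_t^i$ has mean $\phi_t^i(\theta)$ for $i<j$ and mean zero for $i\ge j$. Direct steps have their true laws under every $\PP^j$.

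Sampling from $\PP^0$ requires no oracle. Under $\PP^J$ the answers are $\bar u_t(\Pi_t^J\theta)+\N(0,1)$. Given the history before a level-$j$ block $I$, the density of $\PP^{j+1}$ with respect to $\PP^j$ on that block is $e^\ell$, where
\begin{equation}\label{eq:lr}
\ell=v(\theta)-\tfrac12\sum_{t\in I}\phi_t^j(\theta)^2,\qquad v=\sum_{t\in I}Z_t^j\phi_t^j .
\end{equation}

\subsection{The Simulator}

The simulator, Algorithm~\ref{alg:sim}, decides whether to keep a level-$j$ block by running \emph{trials}. A trial draws fresh standard normals $g_t$ and forms $w=\sum_{t\in I}g_t\phi_t^j$. Using Lemma~\ref{lem:estimate} with $\rho^2=s^2/L$, it computes an estimate $\hat v$ of $v(\theta)$ and two independent estimates $\hat w_1,\hat w_2$ of $w(\theta)$. Given the block,
\[
\hat\ell=\hat v-\tfrac12\hat w_1\hat w_2
\]
is unbiased for $\ell$. The trial is cut off if it needs more than $C2^jL^2$ calls. Put $\tilde\ell=\hat\ell$ if it is not cut off and $|\hat\ell|\le1/L$, and put $\tilde\ell=0$ otherwise. The trial \emph{passes} with probability $(1+L\tilde\ell)/2$.

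\begin{algorithm}
\caption{The simulator runs $\Sample_J$ from the empty history.}\label{alg:sim}
\begin{algorithmic}[1]
\STATE $\Sample_0$: extend the history to the end of the level-$0$ block according to $\PP^0$.
\STATE $\Sample_{j+1}$: call $\Correct_j$, once or twice, until the level-$(j+1)$ block ends.
\STATE $\Correct_j$:
\LOOP
\STATE Call $\Sample_j$ to propose the next level-$j$ block.
\STATE Draw a count from $\mathrm{Poisson}(2/L)$ and run that many independent trials on the proposal.
\STATE If all trials pass, keep the proposal and return. Otherwise discard it and rewind $\A$.
\ENDLOOP
\end{algorithmic}
\end{algorithm}

If $\bar\ell$ is the mean of $\tilde\ell$ given the block, then the block is kept with probability $\alpha=e^{\bar\ell-1/L}$.

\begin{lemma}\label{lem:accept}
From any starting history, $\E_{\PP^j}|\alpha-e^{\ell-1/L}|\le\xi$, where $\xi=Ce^{-10L}$.
\end{lemma}
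\begin{proof}
Call the block \emph{good} if $|v(\theta)|\le1/(4L)$ and $\|v\|^2\le2^j/L^2$. Under $\PP^j$ the $Z_t^j$ are standard normal given the past. By \eqref{eq:block} and Lemma~\ref{lem:tail}, the block is good except with probability $e^{-20L}$, provided that $\eta_0$ is small enough.

Fix a good block. By the same lemma, $\|w\|^2\le2^j/L^2$ with overwhelming probability. Lemma~\ref{lem:estimate}, with $m\le6\cdot2^j$ and $x=100L$, then bounds the number of calls by $C2^jL^2$. The variables $\hat v-v(\theta)$, $\hat w_1$ and $\hat w_2$ are centered and $2s^2$-sub-Gaussian, and $s^2=8\eta_0L^{-3}$. So for small $\eta_0$, except with probability $e^{-20L}$, the trial is not cut off and these three variables are at most $1/(4L)$ in absolute value. In that case $\tilde\ell=\hat\ell$.

Since $\E\hat\ell^2\le C$, Cauchy--Schwarz gives $|\bar\ell-\ell|\le Ce^{-10L}$. Both $\bar\ell$ and $\ell$ are at most $1/L$, so the same bound holds for $|\alpha-e^{\ell-1/L}|$. Blocks that are not good contribute at most $Ce^{-10L}$, by Cauchy--Schwarz and the bound $\E_{\PP^j}e^{2\ell}\le e^{s^2}$.
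\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Accuracy.} Let $\Delta_j$ be the supremum, over starting histories, of the total variation distance between the output law $Q$ of $\Sample_j$ and $\PP^j$ on the block. Then $\Delta_0=0$. By \eqref{eq:lr} and Lemma~\ref{lem:accept}, the measure $\alpha Q$ is within $2\Delta_j+\xi$ of $e^{-1/L}\PP^{j+1}$ in $L^1$. The output law of $\Correct_j$ is the normalization of $\alpha Q$, so its total variation distance from $\PP^{j+1}$ is at most $e^{1/L}(2\Delta_j+\xi)$. Hence $\Delta_{j+1}\le5\Delta_j+3\xi$, and $\Delta_J\le5^L\xi\le e^{-5L}$.

It remains to compare $\PP^J$ with the true law of $\A$. Truncation changes the mean of answer $t$ by at most $2^{-L}\|u_t\|$. Together with \eqref{eq:debt}, this shows that the squared differences between the means of the answers sum to at most $6\eta$ on every run. By Lemma~\ref{lem:tail}, under either law the log-likelihood ratio is at most $1/L$ in absolute value, except with probability $e^{-5L}$.

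\emph{Oracle calls.} Consider the event that, for every $j<J$ and every $k$, the first $k$ Poisson counts of level $j$ sum to at most $4k/L+5L$. A count has exponential moment $e^{2(e-1)/L}\le e^{4/L}$. By the maximal inequality for nonnegative supermartingales, the event fails with probability at most $Je^{-5L}$. The simulator aborts as soon as it fails. The total error is thus at most $(1/L,e^{-L})$.

Let $M_j$ be the number of calls to $\Sample_j$, so that $M_J=1$. Every discarded proposal has had at least one trial. Therefore $M_j\le2M_{j+1}+4M_j/L+5L$, which gives
\[
M_j+5L\le\frac{2(M_{j+1}+5L)}{1-4/L},\qquad M_j\le CL\,2^{J-j}.
\]
In particular the number of steps is bounded. There are at most $C2^{J-j}+5L$ trials of level $j$, each making at most $C2^jL^2$ calls. The total is at most $C2^JL^3$. If $J=0$ there are no calls at all. Otherwise $2^J\le2B/\eta$, and the total is at most $CBL^7$.

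\emph{Direct cost.} Ignore aborting, which only lowers the cost. Each direct step is performed inside $J$ nested proposals whose counts have not yet been drawn. With conditional probability $e^{-2J/L}$ all these counts are zero, and then the step belongs to the final run. Such steps cost at most $D$ in total. The other steps therefore have expected cost at most $(e^{2J/L}-1)D\le CD\log(2+BL)/L$.
\end{proof}

\section{Inference for the Mean with Known Variance}\label{sec:known}

The following two theorems are our main results. Both hold in every dimension $d$.

\begin{theorem}\label{thm:sharp}
Let $0<\gamma\le c$ and $n\eps^2\ge\gamma^{-3}$. Put $N=\lceil n\eps^2/2\pi\rceil$ and $r=c\gamma^9/\log^4n$. On the ball $|\mu|\le r$, the following simulations are possible within $C\gamma$.
\begin{enumerate}
\item[(a)] Every $\eps$-LDP protocol with $n$ users is simulated by a sensing algorithm with $(1+C\eps+C\gamma)N$ measurements.
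\item[(b)] Every sensing algorithm with $N$ measurements is simulated by a sign protocol with $(1+C\eps+C\gamma)n$ users.
\end{enumerate}
In particular, every $\eps$-LDP protocol with $n$ users is simulated by a sign protocol with $(1+C\eps+C\gamma)n$ users.
\end{theorem}

\begin{theorem}\label{thm:ball}
Let $r\ge1/4$, $n\eps^2\ge1$, and let $L\ge C(r^2+\log2n)$ be an integer. On the ball $|\mu|\le r$, the following simulations are possible with error $(1/L,e^{-L})$.
\begin{enumerate}
\item[(a)] Take an $\eps$-LDP protocol with $n$ users. Assume that it is one-shot or that $(e^\eps-1)^2(e^{4r^2}-1)\le1$; the latter always holds for $r=1/4$. Then it is simulated by a sensing algorithm with $e^{4r^2}n\eps^2L^{O(1)}$ measurements, and by a sign protocol with $e^{4r^2}nL^{O(1)}$ users.
\item[(b)] Every sensing algorithm with $n\eps^2$ measurements is simulated by a sign protocol with $nL^{O(1)}$ users.
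\end{enumerate}
\end{theorem}

For example, Theorem~\ref{thm:ball} with $L\ge\log(1/\beta)$ turns a $(1-\beta)$-confidence interval for any functional of $\mu$, of length at most $\tau$, into a $(1-3\beta)$-confidence interval of length at most $\tau$ in the other model.

\subsection{From Protocols to Queries}

\begin{lemma}\label{lem:embed}
Let $(P_\theta)$ be $\Gamma$-analytic with $\Gamma(e^\eps-1)\le1$, and fix an $\eps$-LDP protocol with $n$ users. In each of the following cases it is simulated by an analytic algorithm whose only direct steps are internal coins.
\begin{enumerate}
\item[(a)] For each integer $k\ge1$, within $2^{1-k}$ and with energy at most $48k\Gamma^2n\eps^2$.
\item[(b)] For $P_\theta=\N(r\theta,I_d)$, $r\le1/4$ and $n^{-1/3}\le\gamma\le1$, within $C\gamma$ and with queries $\ip{a_t}\mu+u'_t(\theta)$ such that
\[
\sum_t|a_t|^2\le(1+C\eps+C\gamma)\frac{n\eps^2}{2\pi},\qquad\sum_t\|u'_t\|^2\le\frac{Cr^4n\eps^2}\gamma .
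\]
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Brownian representation.} Suppose there are $K$ rounds. Under a reference law $\PP_0$, draw the public coins and let $Y$ be a Brownian motion on $[0,K]$. Generate message $t$ as a function of the past and of $Y_t-Y_{t-1}$, giving it the conditional law that it has when the data come from $P_0$.

Let $w_i(x)$ be the product of the densities of all messages of user $i$, normalized so that $\E_0w_i(X)=1$. Let $w_{i,s}$ be its conditional expectation at time $s$. At integer times, $w_{i,s}$ is the normalized product of the densities of her messages so far. So in each round only the speaker's martingale moves. By martingale representation, $dw_{i,s}=f_{i,s}\,dY_s$ with $f_{i,s}\in L^2(P_0)$ of mean zero, and at each time at most one $f_{i,s}$ is nonzero.

Privacy gives $w_{i,s}(x)\le e^\eps w_{i,s}(x')$ for all $x,x'$. Hence $w_{i,s}$ takes values in $[e^{-\eps},e^\eps]$, in an interval of length at most $e^\eps-1$. Put $W_{i,s}(\theta)=\E_\theta w_{i,s}(X)$. Then $\|W_{i,s}-1\|_*\le\Gamma(e^\eps-1)/2\le1/2$, so $\|1/W_{i,s}\|_*\le2$.

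The likelihood ratio of the transcript is $\prod_iW_{i,K}(\theta)$. Let $\PP_\theta$ have this density with respect to $\PP_0$. By Girsanov's theorem, under $\PP_\theta$ the process $Y$ has drift $u_s(\theta)$, where, for the current speaker $i$,
\begin{equation}\label{eq:drift}
u_s=A_{f_{i,s}}/W_{i,s},\qquad\|u_s\|\le2\Gamma\|f_{i,s}\|_{L^2}.
\end{equation}

\emph{Energy.} Let $\Lambda$ be a bounded linear map from $L^2(P_0)$ to a Hilbert space that vanishes on constants. Suppose $|\Lambda w_{i,s}|\le b$ always. Under $\PP_\theta$,
\begin{equation}\label{eq:mart}
M_{i,s}=\frac{|\Lambda w_{i,s}|^2}{W_{i,s}}-E_{i,s},\qquad\text{where}\quad E_{i,s}=\int_0^s\frac{|\Lambda f_{i,t}|^2}{W_{i,t}}\,dt,
\end{equation}
is a martingale. Indeed, the first term times the density process is $|\Lambda w_{i,s}|^2\prod_{j\ne i}W_{j,s}$, and no two users move at the same time. So from any stopping time, the expected remaining increase of $E_i$ is at most $e^\eps b^2$.

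For (a), take $\Lambda w=w-\E_0w$ and $b=(e^\eps-1)/2$. The expected remaining increase of $\sum_i\int\|f_{i,t}\|_{L^2}^2\,dt$ is at most $ne^{2\eps}b^2\le6n\eps^2$. Applying Markov's inequality at successive hitting times, the total exceeds $12kn\eps^2$ with probability at most $2^{-k}$. Now use \eqref{eq:drift}.

For (b), take $\Lambda w=\E_0[Xw(X)]$. Since $\E_0|\ip aX|=\sqrt{2/\pi}$ for unit $a$, we may take $b^2=(e^\eps-1)^2/2\pi$. By Lemma~\ref{lem:hermite}, the linear term of $u_s$ is $\ip{\Lambda f_{i,s}}\mu$. The rest is the nonlinear part of $A_{f_{i,s}}$ plus $A_{f_{i,s}}(1/W_{i,s}-1)$, and has norm at most $Cr^2\|f_{i,s}\|_{L^2}$. By Markov's inequality, its energy is at most $Cr^4n\eps^2/\gamma$ except with probability $\gamma$.

For the linear term, $\E E_{i,K}^2=2\E\int(E_{i,K}-E_{i,s})\,dE_{i,s}\le2(e^\eps b^2)^2$. So $\E M_{i,K}^2\le Cb^4$. The $M_i$ start at zero and move at disjoint times, so they are orthogonal. By Chebyshev's inequality, except with probability $C/(\gamma^2n)\le C\gamma$,
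\[
\sum_i\int_0^K|\Lambda f_{i,t}|^2\,dt\le e^\eps\sum_iE_{i,K}\le e^\eps(e^\eps+\gamma)nb^2\le(1+C\eps+C\gamma)\frac{n\eps^2}{2\pi}.
\]

\emph{Discretization.} Set the drift to zero from the moment that one of the claimed energy bounds would be exceeded. This changes the law of $Y$ by at most the failure probability just computed, and its density remains at most $e^{n\eps}$. Next, on a grid of mesh $h$, replace the drift by its average $u^h_s$ over the preceding grid interval, using zero on the first interval. By Jensen's inequality no energy increases. The Kullback--Leibler divergence between the two laws is at most $2e^{n\eps}\E_{\PP_0}\int\|u_s-u_s^h\|^2\,ds$. This tends to zero with $h$, uniformly in $\theta$.

Finally, a path with drift $u^h$ is generated by one query $\sqrt h\,u_s^h$ per grid interval, together with independent Brownian bridges. The transcript is a function of that path.
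\end{proof}

\subsection{Balls of Constant Radius}

For one-shot protocols, the condition relating $\eps$ to $\Gamma$ can be arranged at a polylogarithmic price.

\begin{lemma}\label{lem:oneshot}
Let $\eps'\le\eps$ and $L\ge C\log2n$. A one-shot $\eps$-LDP protocol with $n$ users is simulated within $e^{-5L}$ by a one-shot $\eps'$-LDP protocol with $CnL^2(\eps/\eps')^2$ users.
\end{lemma}
\begin{proof}
Let $Q$ be the law of the next message when $X\sim P_0$. Its true law has density $W_z=\E_\theta w_z(X)$ with respect to $Q$, where $w_z=q(z\mid\cdot)/Q(z)\in[e^{-\eps},e^\eps]$.

Draw $z\sim Q$. Each of $CL(\eps/\eps')^2$ fresh users rounds $(w_z(X)-1)/2\eps$ to $\pm1$ without bias and applies randomized response with parameter $\eps'$. This gives an unbiased estimate $\hat W$ of $W_z\in[1/e,e]$ with sub-Gaussian variance proxy $c/L$. Accept $z$ with probability $\hat W/3$, clipped to $[0,1]$, and otherwise repeat. The acceptance probability is $W_z/3$ up to $e^{-10L}$, so the accepted message has the true law up to $Ce^{-10L}$. Except with probability $e^{-10L}$, all $n$ messages are produced within $C(n+L)$ attempts. We abort otherwise.
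\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
(a) If $\Gamma(e^\eps-1)>1$, the protocol is one-shot, and we first apply Lemma~\ref{lem:oneshot} with $\eps'=e^{-2r^2}/2<\eps$. The new protocol satisfies $\Gamma(e^{\eps'}-1)\le1$, and $n\eps^2$ is multiplied by $CL^2$. Lemma~\ref{lem:embed}(a) with $k=5L$ gives an analytic algorithm of energy $B=e^{4r^2}n\eps^2L^{O(1)}$. Apply Theorem~\ref{thm:main} with parameter $2L$. Each of the $O(BL^7)$ oracle calls is implemented by at most $16$ measurements, or by $O(L/\eps^2)$ sign reports through Lemma~\ref{lem:dither}.

(b) A measurement is the query $r\ip a\theta$, of energy $4r^2\le L$. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:dither} in the same way.
\end{proof}

\subsection{The Exact Constant}

We first show that many weak linear observations are worth no more than measurements of the same total strength.

\begin{lemma}\label{lem:reservoir}
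Let $|\mu|\le r\le\gamma$. Suppose an algorithm makes a bounded number of adaptive observations $\ip{a_t}\mu+\N(0,1)$, with $\sum_t|a_t|^2\le E$ on every run. Then it is simulated within $\gamma$ by a sensing algorithm with at most $(1+2r^2/\gamma^2)E$ measurements.
\end{lemma}
\begin{proof}
By splitting observations, assume $|a_t|\le1$. Apply Lemma~\ref{lem:subspace} to $S_t=a_ta_t^\top$ with $\lambda=\gamma^2/r^2$, and replace $a_t$ by $b_t=\Pi_ta_t$. The Kullback--Leibler cost is at most $\frac12\sup\sum_t\ip{a_t-b_t}\mu^2\le\lambda r^2=\gamma^2$, with the supremum over runs. By Pinsker's inequality, it suffices to simulate the observations along the $b_t$ exactly.

We maintain a matrix $M\succeq0$ on the range $V$ of $\Pi_t$, and a vector $\zeta$ whose law, given everything shown to the algorithm, is $\N(M\mu,M)$. Both start at zero. Before answering $b=b_t$, take an orthonormal eigenbasis of $M$ on $V$. For each basis vector $e$ with eigenvalue below $1$, make a measurement $y_e$ along $e$, and add $ee^\top$ to $M$ and $y_ee$ to $\zeta$. Now $I\preceq M\preceq2I$ on $V$. Answer with
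\[
y=b^\top M^{-1}\zeta+(1-b^\top M^{-1}b)^{1/2}g,\qquad g\sim\N(0,1),
\]
and update $\zeta\gets\zeta-yb$ and $M\gets M-bb^\top$. A covariance computation shows that $y\sim\N(\ip b\mu,1)$, and that the new $\zeta$ is independent of $y$ and has the required law.

The number of measurements equals $\sum_t|b_t|^2$ plus the final trace of $M$. This is at most $E+2\dim V\le E+2E/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $L=\lceil C\gamma^{-2}\log n\rceil$. Both uses of Theorem~\ref{thm:main} below have $B\le n$. So the simulation error is at most $C\gamma$ in total variation, and $\E D'\le C\gamma^2D$. By Markov's inequality, the direct cost is at most $(1+\gamma)D$ except with probability $C\gamma$. We abort whenever a claimed resource bound would be exceeded.

(a) Take the algorithm of Lemma~\ref{lem:embed}(b). Answer its query $\ip{a_t}\mu+u_t'(\theta)$ by $\sqrt{1-\gamma}\,y+\sqrt\gamma\,y'$, where
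\begin{itemize}
\item $y=\ip{a_t}\mu/\sqrt{1-\gamma}+\N(0,1)$ is a direct step of cost $|a_t|^2/(1-\gamma)$, and
\item $y'$ is the answer to the query $u'_t/\sqrt\gamma$.
\end{itemize}
This gives $D=(1+C\eps+C\gamma)N$ and $B=Cr^4n\eps^2/\gamma^2$. Apply Theorem~\ref{thm:main}, implementing an oracle call in direction $a$ by one linear observation along $a/r$. The calls cost at most
\[
CBL^7/r^2\le Cr^2\gamma^{-16}(\log n)^7n\eps^2\le\gamma N.
\]
Lemma~\ref{lem:reservoir} converts all the linear observations into measurements, at a further factor $1+2r^2/\gamma^2\le1+\gamma$.

(b) We show how to produce one measurement along $a$ exactly, from sign reports and one query of small energy. Put $k=\kappa\sqrt{2/\pi}$ and $T=1/((1-\gamma)k^2)$. A report $\RR(\sign\ip aX)$ has mean $v(\theta)$, where, by Lemma~\ref{lem:hermite},
\[
\|v\|_*\le C\kappa r\le\tfrac12,\qquad\|v-k\ip a\mu\|_*\le C\kappa r^2.
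\]
Given a report $y$, draw a Brownian path $\xi$ from $0$ until it exits $[-1,1]$, conditioned to exit at $y$. Unconditionally, this path has density $1+v\xi_{\rm exit}$ with respect to Wiener measure, so its drift is $v/(1+v\xi_s)$. Concatenate the increments of such paths, using fresh users, until time $T$ is reached. Call the resulting process $Y$, and let $\xi_s$ be the position within the current piece. Then
\[
Y_T-kT\ip a\mu-p(\theta)\sim\N(0,T),\qquad\text{where}\quad p=\int_0^T\Big(\frac v{1+v\xi_s}-k\ip a\mu\Big)\,ds.
\]
The series $p$ is determined by the sampled path, and $\|p\|_*\le CT\kappa r^2$.

Let $y'$ be the answer to the query $\sqrt{(1-\gamma)/(\gamma T)}\;p$, whose energy is at most $Cr^4/\gamma$. In the combination
\[
\sqrt{(1-\gamma)/T}\;Y_T-\sqrt\gamma\,y'
\]
the series $p$ cancels, and the result has law exactly $\N(\ip a\mu,1)$.

Regard the generation of $Y$ as one direct step of unit cost, and apply Theorem~\ref{thm:main} with $D=N$ and $B=CNr^4/\gamma$. By Lemma~\ref{lem:dither}, the oracle calls use at most
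\[
CBL^8/(r^2\eps^2)\le Cr^2\gamma^{-17}(\log n)^8n\le\gamma n
\]
users.

It remains to count the users in the direct steps. The exit time of Brownian motion from $[-1,1]$ is independent of the exit side. Its mean is $1$ when started at $0$, and at most $1$ from any point. So the numbers of users in successive direct steps are i.i.d., with mean at most $T+1$ by Wald's identity. Their second moment is at most $CT^2$, since each piece has length at least $1/2$ with constant probability. By Chebyshev's inequality, except with probability $C/(\gamma^2N)\le C\gamma$, the first $(1+\gamma)N$ direct steps use at most $(1+C\gamma)N(T+1)$ users. Finally, $T+1=(2\pi/\eps^2)(1+O(\eps^2+\gamma))$.

The last assertion follows by applying (b), with $n$ enlarged, to the algorithm from (a), after decreasing $c$.
\end{proof}

\begin{corollary}\label{cor:range}
Let $\gamma,n,r$ be as in Theorem~\ref{thm:sharp}. On $[-R,R]^d$, every $\eps$-LDP protocol with $n$ users is simulated within $C\gamma$ by a sign protocol with
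\[
(1+C\eps+C\gamma)n+\tilde O\big((d\log(2+R)+d^2/r^2)/\eps^2\big)
\]
users. Here $\tilde O$ hides factors polylogarithmic in $d$, $1/r$ and $\log(2+R)$.
\end{corollary}
\begin{proof}
For a unit-variance Gaussian and $\lambda\le1/10$, Fact~\ref{fact:median} locates the mean to within $3\lambda$. Apply it to each coordinate with $\lambda=1/10$, and then again, on the resulting interval, with $\lambda=r/(3\sqrt d)$. Use $\beta=\gamma/2d$ each time. With probability $1-\gamma$ this gives $\hat\mu$ with $|\hat\mu-\mu|\le r$. The given protocol is also an $\eps$-LDP protocol on the shifted data $X_i-\hat\mu$. Apply Theorem~\ref{thm:sharp} to it, with fresh users.
\end{proof}

\section{Inference with Unknown Variance}\label{sec:unknown}

Now let $X\sim\N(\mu,\Sigma)$ with both parameters unknown. Put $M=\Sigma+\mu\mu^\top-I$, so that $(\mu,M)$ is the mean of $s(X)=(X,XX^\top-I)$.

\begin{theorem}\label{thm:cov}
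Consider the Gaussians with $|(\mu,M)|\le1/25$. Let $n\eps^2\ge1$, and let $L\ge C\log2n$ be an integer. With error $(1/L,e^{-L})$, every $\eps$-LDP protocol with $n$ users is simulated by
\begin{enumerate}
\item[(i)] $n\eps^2L^{O(1)}$ adaptive noisy linear measurements of $(\mu,M)$, and by
\item[(ii)] a one-shot protocol with $nL^{O(1)}$ users whose reports have the form $\RR(\sign(\ip a{s(X)}-t))$.
\end{enumerate}
Conversely, $n\eps^2$ such measurements are simulated by a protocol as in (ii).
\end{theorem}
\begin{proof}
Put $r=1/25$, $\theta=(\mu,M)/r$ and $\Delta=\Sigma-I=M-\mu\mu^\top$. Since $\|\Delta\|_{\rm op}<1$, the likelihood ratio against $\N(0,I)$ is square integrable. The Hermite tensors have generating function $e^{\ip tX-|t|^2/2}$, whose mean is $e^{\ip t\mu+t^\top\Delta t/2}$. In the notation of Lemma~\ref{lem:hermite},
\[
\E_\theta f=\sum_{i,j\ge0}\frac{\sqrt{(i+2j)!}}{i!\,j!\,2^j}\,\ip{f_{i+2j}}{\mu^{\otimes i}\otimes\Delta^{\otimes j}}.
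\]
The coefficient is at most $2^{i+j}$, because $(i+2j)!\le2^{i+2j}\,i!\,4^j(j!)^2$. Substitute $\Delta=M-\mu\mu^\top$ and expand. As a series in $\theta$, the $(i,j)$ term has $*$-norm at most
\[
2^{i+j}(2r)^i(2r+4r^2)^j|f_{i+2j}|\le5^{-i-j}|f_{i+2j}|.
\]
Summing over $(i,j)\ne(0,0)$ shows that the family is $\Gamma$-analytic with $\Gamma=9/16$. In particular $\Gamma(e^\eps-1)\le1$.

For unit $a$, the variable $\ip a{s(X)}$ has exponential tails with absolute constants, as does every Gaussian polynomial of degree two with bounded second moment. So Lemma~\ref{lem:dither} applies with $H=CL$. The proof of Theorem~\ref{thm:ball} now goes through, with $O(L^2/\eps^2)$ users per oracle call.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We conclude by showing that some restriction on the radius is necessary, and that the factor $e^{4r^2}$ in Theorem~\ref{thm:ball} is optimal up to the constant in the exponent.

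\begin{theorem}\label{thm:lower}
Let $r\ge C$ and $d=\lfloor e^{r^2/8}/10\rfloor$. Consider testing $\mu=0$ against $\mu\in\{re_1,\dots,re_d\}$ with error probability at most $1/3$. A one-shot $\eps$-LDP protocol does this with $O(1/\eps^2)$ users. Every sign protocol needs $\Omega(d/r^2\eps^2)$ users, and every sensing algorithm needs $\Omega(d/r^2)$ measurements.
\end{theorem}
\begin{proof}
The event $\max_jX_j>r/2$ has probability at most $de^{-r^2/8}\le1/10$ under the null, and at least $9/10$ under each alternative. Randomized response on this event gives the upper bound.

Now consider a sign report with unit normal $a$. Its mean lies in $[-\kappa,\kappa]\subset[-1/2,1/2]$, and it changes by at most $\kappa r|a_j|$ between $\mu=0$ and $\mu=re_j$. So the report contributes at most $C\eps^2r^2a_j^2$ to the Kullback--Leibler divergence from the null to the $j$th alternative. By the chain rule, with all expectations taken under the null, the divergences of the $n$-user transcript sum over $j$ to at most $Cn\eps^2r^2$. By Pinsker's inequality each of them must be at least $2/9$. Hence $n\ge cd/r^2\eps^2$. A measurement contributes $r^2a_j^2/2$, and the same argument applies.
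\end{proof}

\end{document}
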